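\documentclass[a4paper,11pt]{article}
\usepackage{natbib}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cov}{\mathrm{cov}}

\title{Post-selection inference with a random design:\\ failure of the Scheff\'e bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study confidence intervals for least squares coefficients which remain valid after an arbitrary search over the subsets of $p$ covariates. When the design is fixed, the Scheff\'e multiplier, which is about $\sqrt p$, always suffices. We show that this guarantee is lost when the design is random and the targets are population coefficients. The failure occurs for jointly Gaussian data with a bounded condition number, where every submodel is correctly specified and every $t$-statistic has an exact Student distribution. When $p\to\infty$ and $n/p\to\infty$, the worst-case multiplier over Gaussian laws lies between $1.0787\sqrt p$ and $1.1757\sqrt p$. The lower bound comes from a design in which subset selection reproduces the Sherrington--Kirkpatrick optimisation problem. The upper bound, whose constant is $2-\sqrt e/2$, is strictly smaller than the Bonferroni bound. The exact worst-case constant is not determined.
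\end{abstract}

\textbf{keywords:} post-selection inference, random design, partial correlation, Scheff\'e intervals, spin glasses

\section{Introduction}
\label{sec:intro}

In most applications of linear regression, the same data are used to choose the covariates and to draw conclusions about their coefficients. Suppose that we observe $n$ independent copies of $(x_1,\ldots,x_p,y)$. Each subset $M\subset\{1,\ldots,p\}$ defines a population regression
\begin{equation}
y=\sum_{j\in M}\beta_{j\cdot M}x_j+\epsilon_M,\qquad \E(x_j\epsilon_M)=0\ \text{ for } j\in M.
\label{eq:model}
\end{equation}
Having selected $\hat M$ by some unspecified rule, the analyst reports the least squares estimate of $\beta_{j\cdot\hat M}$ plus or minus $K$ standard errors. Our question is how large $K$ must be for such intervals to be valid under every selection rule.

\citet{berk2013} introduced this formulation under the name of post-selection inference (PoSI). They treated the design as fixed, so that their targets depend on the observed design matrix. In that setting the multiplier of \citet{scheffe1953}, which is about $\sqrt p$, is valid for every design. They also showed that the worst-case multiplier lies asymptotically between $0.6363\sqrt p$ and $(\sqrt3/2)\sqrt p$. Related bounds can be found in \citet{zhang2017} and \citet{bachoc2018}.

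With observational data the covariates are sampled together with the response, and the population coefficients in (\ref{eq:model}) are often the quantities of interest \citep{buja2019}. \citet{bachoc2019} showed that fixed-design intervals can remain asymptotically valid for population targets, for fixed $p$ and under a restriction on the selection rule. Procedures which allow for a random design were developed by \citet{rinaldo2019}, \citet{bachoc2020} and \citet{kuchibhotla2020}. The rates in \citet{kuchibhotla2023} correspond to a multiplier of order $\sqrt p$, and the Bonferroni correction gives $\sqrt{2p\log2}\approx1.1774\sqrt p$. These results leave open whether a multiplier above that of Scheff\'e is really needed for large $p$, and in particular whether it is needed for Gaussian data, where heteroscedasticity, non-linearity and heavy tails are all absent.

In this paper, we show that it is. We construct a Gaussian law with a bounded condition number, and a family of submodels in each of which one given covariate has coefficient zero. With probability tending to one, some submodel in the family gives that covariate a $t$-statistic exceeding the Scheff\'e multiplier by a constant factor. We also obtain an upper bound which holds for all Gaussian laws and improves on the Bonferroni correction. The two bounds locate the worst-case multiplier to within $9\%$.

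The mechanism is as follows. Adjusting for other covariates projects both the covariate of interest and the response. With a fixed design, the error of a coefficient involves only the first projection, and is linear in the noise. With a random design, both projections enter, and the error is a bilinear form in a random matrix. We choose the covariance so that these two projections range over the vertices of a cube. The search over submodels then becomes a search for the ground state of a spin glass.

Section \ref{sec:bounds} defines the multiplier and states the two bounds. Section \ref{sec:application} gives their consequences for confidence intervals and compares them with earlier work, and Section \ref{sec:conclusion} concludes. All proofs of the main results are in the Appendix.

\section{The PoSI constant: definition and bounds}
\label{sec:bounds}

\subsection{Notation and model description}
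\label{sec:notation}

We write $\Vert\cdot\Vert$ for the Euclidean norm of a vector and the operator norm of a matrix, and set $N=p+1$. The design matrix is $\bX=(X_1,\ldots,X_p)\in\R^{n\times p}$, the response vector is $\by$, and $\bX_M$ consists of the columns indexed by $M$. The following assumptions are made throughout.
\begin{itemize}
\item[(A1)] The rows of $(\bX,\by)$ are i.i.d.\ $\cN_N(0,\Sigma)$, where $\Sigma$ is positive definite.
\item[(A2)] The dimension satisfies $p\to\infty$, and $n=n_p$ satisfies $n/p\to\infty$.
\end{itemize}

Let $\cI=\{(j,M):\ j\in M\subset\{1,\ldots,p\}\}$, which has $p2^{p-1}$ elements. For $(j,M)\in\cI$, let $\hat\beta_{j\cdot M}$ be the coefficient of $X_j$ in the least squares regression of $\by$ on $\bX_M$, and let $\hat\sigma_M^2$ be the residual sum of squares divided by $n-|M|$. Denoting by $X_{j\cdot M}$ the residual of $X_j$ after regression on $\bX_{M\setminus\{j\}}$, we define
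\[
T_{j\cdot M}=\frac{(\hat\beta_{j\cdot M}-\beta_{j\cdot M})\Vert X_{j\cdot M}\Vert}{\hat\sigma_M}.
\]
Under (A1), $\epsilon_M$ is Gaussian and independent of $x_j$, $j\in M$. Thus every submodel is a correctly specified linear model, and $T_{j\cdot M}$ has the Student distribution with $n-|M|$ degrees of freedom.

Fix $\alpha\in(0,1)$. The \emph{PoSI constant} $K(\Sigma)$ is the $(1-\alpha)$-quantile of $\max_{\cI}|T_{j\cdot M}|$. Since a selection rule can choose the maximising submodel, $K(\Sigma)$ is the smallest $K$ for which the intervals
\begin{equation}
\hat\beta_{j\cdot\hat M}\pm K\hat\sigma_{\hat M}/\Vert X_{j\cdot\hat M}\Vert,\qquad j\in\hat M,
\label{eq:interval}
\end{equation}
have joint coverage at least $1-\alpha$ under $\Sigma$ for every rule $\hat M$. The worst-case constant is $K_p^*=\sup_\Sigma K(\Sigma)$.

\subsection{Adjusted variables: motivation and definition}
\label{sec:adjusted}

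Choose linearly independent vectors $a_1,\ldots,a_p,a_0\in\R^N$ with Gram matrix $\Sigma$. We may then write $X_j=\bZ a_j$ and $\by=\bZ a_0$, where $\bZ\in\R^{n\times N}$ has i.i.d.\ standard normal entries. Let $\Pi_M$ be the orthogonal projection onto the span of $a_k$, $k\in M$, so that $\Pi_Ma_0=\sum_{k\in M}\beta_{k\cdot M}a_k$. The \emph{adjusted covariate} and the \emph{adjusted response} are
\[
u_{j,M}=\frac{(\bI-\Pi_{M\setminus\{j\}})a_j}{\Vert(\bI-\Pi_{M\setminus\{j\}})a_j\Vert},
\qquad
v_M=\frac{(\bI-\Pi_M)a_0}{\Vert(\bI-\Pi_M)a_0\Vert}.
\]
These are non-random, mutually orthogonal unit vectors.

Recall that a matrix from the Gaussian orthogonal ensemble (GOE) is symmetric, and its entries on and above the diagonal are independent centred normal variables. We take their variances to be $2$ on the diagonal and $1$ off it. A single such matrix describes all the $t$-statistics at once.

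\begin{prop}
\label{prop:goe}
Under (A1)--(A2), on an extension of the probability space carrying $\bZ$, there exists an $N\times N$ GOE matrix $\bG$ such that
\[
\sup_\Sigma\ \max_{(j,M)\in\cI}\left|T_{j\cdot M}-u_{j,M}^T\bG v_M\right|=o_P(\sqrt p).
\]
\end{prop}

In the fixed-design problem, the corresponding statistic is $u^Tz$ for a unit vector $u$ and $z\sim\cN_p(0,\bI)$, and the Scheff\'e bound is $\Vert z\Vert\approx\sqrt p$. The analogous bound here is $\Vert\bG\Vert\approx2\sqrt p$. It remains to see how much of this extra room can be used by the pairs $(u_{j,M},v_M)$, all of which arise from the same $N$ vectors.

\subsection{Bounds on the PoSI constant}

\subsubsection{Lower bound}
\label{sec:lower}

Let $g_{ik}$, $i<k$, be i.i.d.\ standard normal variables. The ground state energy of the Sherrington--Kirkpatrick (SK) model is the limit in probability
\begin{equation}
P_*=\lim_{m\to\infty}m^{-3/2}\max_{s\in\{-1,1\}^m}\sum_{i<k\le m}g_{ik}s_is_k,
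\label{eq:sk}
\end{equation}
which exists and is non-random; see \citet{auffinger2017}. Its numerical value is about $0.7632$. We do not rely on this value, and use only the inequality
\begin{equation}
\sqrt2P_*\ \ge\ \sqrt{\frac2\pi}\cdot\frac{\Gamma(3/4)}{\Gamma(5/4)}\ >\ 1.0787,
\label{eq:explicit}
\end{equation}
which is derived in Appendix \ref{app:explicit}.

We now describe the design. Let $p\ge5$, $m=2\lfloor(p-1)/4\rfloor$ and $L\ge1$. From independent standard normal variables $\xi_0,\ldots,\xi_m$, form $S=m^{-1/2}\sum_{i=1}^m\xi_i$ and
\begin{equation}
x_i=\xi_i+\frac{L-1}{\sqrt m}S\quad(1\le i\le m),\qquad
w=\Big(L+\frac1L\Big)S+\frac{\xi_0}{L}.
\label{eq:block}
\end{equation}
Let $(x_{m+1},\ldots,x_{2m},w')$ be an independent copy of $(x_1,\ldots,x_m,w)$, and set
\[
x_p=\frac{w+w'}{\sqrt2},\qquad y=\frac{w-w'}{\sqrt2}.
\]
The remaining covariates, of which there are at most three, are further independent standard normal variables. We denote the resulting covariance matrix by $\Sigma_{p,L}$. Let $\cM_0$ be the family of submodels consisting of the index $p$, exactly half of $\{1,\ldots,m\}$ and exactly half of $\{m+1,\ldots,2m\}$.

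\begin{thm}
\label{thm:lower}
Assume (A1)--(A2) with $\Sigma=\Sigma_{p,L}$, where $L\ge1$ may depend on $p$. Then the following statements hold.
\begin{itemize}
\item[(a)] The eigenvalues of $\Sigma_{p,L}$ lie in $[(6L^2)^{-1},\,6L^2]$.
\item[(b)] $\beta_{p\cdot M}=0$ for every $M\in\cM_0$.
\item[(c)] $\displaystyle p^{-1/2}\max_{M\in\cM_0}T_{p\cdot M}\ \ge\ \frac{\sqrt2P_*}{1+2L^{-2}}-o_P(1)$.
\end{itemize}
\end{thm}

By (\ref{eq:explicit}), the constant in (c) exceeds $1.02$ already for $L=6$. It approaches $\sqrt2P_*$ as $L\to\infty$, however slowly.

\subsubsection{Upper bound}
\label{sec:upper}

Each $u_{j,M}^T\bG v_M$ is standard normal, so a union bound gives $\sqrt{2p\log2}$. However, the probability that one such variable exceeds $t\sqrt p$, $t>1$, is dominated by outcomes in which $\bG$ has unusually large eigenvalues. These outcomes are common to all submodels and need to be excluded only once. Applying the union bound conditionally on the eigenvalues gives the following result.

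\begin{thm}
\label{thm:upper}
Under (A1)--(A2), for every $c>2-\sqrt e/2$,
\[
\sup_\Sigma\ \p\Big(\max_{(j,M)\in\cI}|T_{j\cdot M}|>c\sqrt p\Big)\to0.
\]
\end{thm}

\section{Application to post-selection intervals}
\label{sec:application}

\subsection{Coverage of the Scheff\'e intervals}

The Scheff\'e multiplier is $K_S=(pF_{p,n-p,1-\alpha})^{1/2}$, where $F_{p,n-p,1-\alpha}$ is the $(1-\alpha)$-quantile of the $F_{p,n-p}$ distribution. Under (A2), $K_S/\sqrt p\to1$. Consider the rule $\hat M$ which picks the submodel in $\cM_0$ maximising the usual $t$-statistic for testing that the coefficient of $x_p$ is zero.

\begin{cor}
\label{cor:scheffe}
Assume (A1)--(A2) with $\Sigma=\Sigma_{p,6}$, whose eigenvalues lie in $[1/216,216]$. If $K\le1.02\sqrt p$ for large $p$, and in particular if $K=K_S$, then the probability that the interval (\ref{eq:interval}) for $j=p$ covers $\beta_{p\cdot\hat M}=0$ tends to zero.
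\end{cor}

Indeed, the test statistic equals $T_{p\cdot M}$ by Theorem \ref{thm:lower}(b), and part (c) applies. The conclusion is unchanged if the variance is estimated from the full model, as is customary with fixed designs. That estimate is at most $\hat\sigma_M^2\,n/(n-p)$ for every $M$, and so it lengthens the intervals by a factor of at most $1+o(1)$.

\subsection{Choice of the multiplier}

Letting $L\to\infty$ in Theorem \ref{thm:lower} and combining it with Theorem \ref{thm:upper}, we obtain the following.

\begin{cor}
\label{cor:window}
Under (A1)--(A2), for every fixed $\alpha\in(0,1)$,
\[
1.0787<\sqrt2P_*\le\liminf_{p\to\infty}\frac{K_p^*}{\sqrt p}
\le\limsup_{p\to\infty}\frac{K_p^*}{\sqrt p}\le2-\frac{\sqrt e}{2}<1.1757 .
\]
\end{cor}

Thus $K=1.1757\sqrt p$ is asymptotically valid for all Gaussian laws and all selection rules. The Bonferroni multiplier is never attained to first order, but no multiplier valid for all Gaussian laws can be $9\%$ smaller than it in the limit.

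\subsection{Relation to existing literature}
\label{sec:relation}

The closest earlier results are the fixed-design bounds of \citet{berk2013}, which are compared with ours in Table \ref{table:comp}. The two ranges lie on opposite sides of the Scheff\'e value $1$. In particular, moving from design-dependent to population targets increases the worst-case multiplier by at least $24\%$. There is no conflict with the fixed-design theory, which does not have to account for the sampling variation of its own targets.

\begin{table}[h]
\caption{Asymptotic bounds on the worst-case multiplier divided by $\sqrt p$.}
\label{table:comp}
\centering
\begin{tabular}{l|l|c|c}
\hline\hline
design & targets & lower bound & upper bound\\
\hline
fixed \citep{berk2013} & design-dependent & $0.6363$ & $\sqrt3/2\approx0.8660$\\
Gaussian (Bonferroni) & population & & $\sqrt{2\log2}\approx1.1774$\\
Gaussian (this paper) & population & $1.0787$ & $2-\sqrt e/2\approx1.1756$\\
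\hline\hline
\end{tabular}
\end{table}

Several ingredients of the proofs have precedents. \citet{berk2013} obtained their lower bound from a design in which one covariate is equally correlated with all the others. Our design shares this feature, and in addition makes the adjusted response vary with the submodel. The fact that a balance constraint does not change the SK ground state energy was used by \citet{dembo2017}. The martingale lower bound behind (\ref{eq:explicit}) follows \citet{montanari2019} and \citet{elalaoui2021}, and the particular martingale we use also appears in \citet{eldan2019}. The conditional tail bound in Theorem \ref{thm:upper} is an elementary form of the spherical integral estimates of \citet{guionnet2005}.

\section{Conclusions}
\label{sec:conclusion}

We have studied the price of an unrestricted search over submodels when the targets are population least squares coefficients. Our findings are as follows.
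\begin{itemize}
\item The Scheff\'e multiplier does not protect against model selection in this setting. Its coverage can tend to zero for Gaussian data with a bounded condition number, however quickly $n/p$ diverges.
\item The worst-case multiplier is at least $1.0787\sqrt p$ for large $p$. This bound carries over to any class of distributions containing the Gaussian laws.
\item For Gaussian laws, the multiplier is at most $(2-\sqrt e/2+o(1))\sqrt p$, which is strictly below the Bonferroni value.
\end{itemize}
We have not closed the gap in Corollary \ref{cor:window}, and we do not claim that either end is sharp. We also do not know whether the upper bound holds for non-Gaussian data, since its proof uses rotational invariance.

\appendix

\section{Proof of Proposition \ref{prop:goe}}

Let $\Delta=n^{-1}\bZ^T\bZ-\bI$ and $\delta=\Vert\Delta\Vert$. In Steps 1--2 we approximate the $t$-statistics by bilinear forms in $\Delta$, and in Step 3 we replace $\sqrt n\Delta$ by a GOE matrix.

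\begin{itemize}
\item[Step 1]
Fix $\Sigma$ and $(j,M)$, and write $u=u_{j,M}$ and $v=v_M$. Let the columns of $B$ be an orthonormal basis of the span of $a_k$, $k\in M\setminus\{j\}$. Then $(B,u,v)$ has orthonormal columns. Let $f$ and $g$ be the residuals of $\bZ u$ and $\bZ v$ after regression on $\bZ B$. For some $c,c'>0$, we have
\[
X_{j\cdot M}=cf,\qquad \by-\sum_{k\in M}\beta_{k\cdot M}X_k=c'\bZ v.
\]
Consequently
\[
\hat\beta_{j\cdot M}-\beta_{j\cdot M}=\frac{c'f^Tg}{c\Vert f\Vert^2},\qquad
(n-|M|)\hat\sigma_M^2=c'^2\Big(\Vert g\Vert^2-\frac{(f^Tg)^2}{\Vert f\Vert^2}\Big),
\]
and therefore
\begin{equation}
T_{j\cdot M}=\sqrt{n-|M|}\,\frac{\varrho}{\sqrt{1-\varrho^2}},\qquad
\varrho=\frac{f^Tg}{\Vert f\Vert\Vert g\Vert}.
\label{eq:t}
\end{equation}

\item[Step 2]
With $U=(u,v)$, the Schur complement formula gives
\[
n^{-1}(f,g)^T(f,g)=\bI_2+U^T\Delta U-U^T\Delta B(\bI+B^T\Delta B)^{-1}B^T\Delta U,
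\]
where the last term is absent if $M=\{j\}$. If $\delta\le1/8$, that term has norm at most $2\delta^2$, so that $\varrho=u^T\Delta v+O(\delta^2)$. It follows from (\ref{eq:t}) that
\begin{equation}
|T_{j\cdot M}-\sqrt n\,u^T\Delta v|\le C\sqrt n\,(\delta^2+\delta p/n)
\label{eq:linear}
\end{equation}
for an absolute constant $C$.

By Theorem II.13 of \citet{davidson2001}, all singular values of $\bZ$ lie within $\sqrt N+t$ of $\sqrt n$ with probability at least $1-2e^{-t^2/2}$. Taking $t=N^{1/4}$ and using (A2), we have
\begin{equation}
\delta\le(2+o(1))\sqrt{N/n}
\label{eq:edge}
\end{equation}
with probability tending to one. The right-hand side of (\ref{eq:linear}), which does not depend on $\Sigma$, $j$ or $M$, is therefore $O_P(p/\sqrt n)=o_P(\sqrt p)$.

\item[Step 3]
Let $W=\sqrt{n/N}\,\Delta$, and let $\tilde\bG$ be an independent $N\times N$ GOE matrix. Since $N\to\infty$ and $N/n\to0$, the empirical spectral distribution of $W$ converges in probability to the semicircle law $\mu$ on $[-2,2]$ \citep{bai1988}. Also $\Vert W\Vert\le2+o_P(1)$ by (\ref{eq:edge}). Both statements hold for $\tilde\bG/\sqrt N$ as well \citep[Chapter 2]{anderson2010}. The quantile function of $\mu$ is continuous on $[0,1]$ with end values $\pm2$, so the ordered eigenvalues satisfy
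\[
\max_i|\lambda_i(W)-\lambda_i(\tilde\bG)/\sqrt N|=o_P(1).
\]
The law of $W$ is invariant under orthogonal conjugation. After randomising the signs of its eigenvectors, we can thus write $W=O\,\mathrm{diag}(\lambda_i(W))\,O^T$, where $O$ is Haar distributed and independent of both sets of eigenvalues. Set $\bG=O\,\mathrm{diag}(\lambda_i(\tilde\bG))\,O^T$. This is a GOE matrix and $\Vert\sqrt n\Delta-\bG\Vert=o_P(\sqrt p)$, which together with Step 2 proves the claim.
\hfill$\square$
\end{itemize}

\section{Proof of Theorem \ref{thm:lower}}

Steps 1 and 2 prove (a) and (b). Steps 3--4 prove (c) by reducing it to two SK problems of size $m$.

\begin{itemize}
\item[Step 1]
An orthogonal transformation takes $(x_p,y)$ to $(w,w')$. Another takes $(x_1,\ldots,x_m)$ to $m^{-1/2}\sum_ix_i=LS$ and $m-1$ contrasts, which are i.i.d.\ standard normal and independent of $(S,\xi_0)$. The same applies to the second block. Hence every eigenvalue of $\Sigma_{p,L}$ is either $1$ or an eigenvalue of the covariance matrix of $(LS,w)$. This matrix has determinant $1$ and trace $2L^2+2+2L^{-2}\le6L^2$, which gives (a).

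\item[Step 2]
Let $\cB=\{s\in\{-1,1\}^m:\ \sum_is_i=0\}$. For $s\in\cB$, define $D_s=\{i:\ s_i=-1\}$ and $V_s=m^{-1/2}\sum_is_i\xi_i$, and note that $\cov(V_s,S)=0$. From (\ref{eq:block}),
\[
\sum_{i\in D_s}x_i=\frac{\sqrt m}{2}(S-V_s)+\frac{\sqrt m}{2}(L-1)S=\frac{\sqrt m}{2}(LS-V_s),
\]
and so
\begin{equation}
R_s:=w-\frac{2}{\sqrt m}\sum_{i\in D_s}x_i=V_s+\frac{S+\xi_0}{L}.
\label{eq:residual}
\end{equation}
Since $\cov(V_s,x_i)=s_i/\sqrt m$ and $\cov(S,x_i)=L/\sqrt m$, we obtain $\cov(R_s,x_i)=(s_i+1)/\sqrt m$, which vanishes for $i\in D_s$. Thus $R_s$ is the population residual of $w$ on $x_i$, $i\in D_s$. Its variance is $\nu=1+2L^{-2}$ for every $s\in\cB$. Define $R'_{s'}$ in the same way from the second block.

The members $M$ of $\cM_0$ correspond to the pairs $(s,s')\in\cB^2$. As the two blocks are independent, the residuals of $x_p$ and $y$ on the covariates in $M\setminus\{p\}$ are $(R_s+R'_{s'})/\sqrt2$ and $(R_s-R'_{s'})/\sqrt2$. These are uncorrelated, because $R_s$ and $R'_{s'}$ have equal variances. Hence $\beta_{p\cdot M}=0$, which is (b), and $\epsilon_M=(R_s-R'_{s'})/\sqrt2$.

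\item[Step 3]
The design is built from exactly $N$ independent standard normal variables, which we use as the coordinates of $\R^N$. By (\ref{eq:residual}), the coefficient vectors of $R_s$ and $R'_{s'}$ are
\[
r_s=m^{-1/2}s+h,\qquad r'_{s'}=m^{-1/2}s'+h'.
\]
Here $s$ and $s'$ are placed on two disjoint sets of $m$ coordinates, and $h,h'$ are fixed vectors of norm $\sqrt2/L\le\sqrt2$. By Step 2,
\[
u_{p,M}=\frac{r_s+r'_{s'}}{\sqrt{2\nu}},\qquad v_M=\frac{r_s-r'_{s'}}{\sqrt{2\nu}},
\]
and the symmetry of $\bG$ gives
\begin{equation}
u_{p,M}^T\bG v_M=\frac{r_s^T\bG r_s-(r'_{s'})^T\bG r'_{s'}}{2\nu}.
\label{eq:split}
\end{equation}
The two terms can be optimised separately.

\item[Step 4]
Let $\bG_1$ be the $m\times m$ principal submatrix of $\bG$ on the coordinates carrying $s$. Since $\mathrm{tr}\,\bG_1=O_P(\sqrt m)$, we have from (\ref{eq:sk}) that
\[
\max_{s\in\{-1,1\}^m}s^T\bG_1s=(2P_*+o_P(1))m^{3/2}.
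\]
Choose $s^*$ uniformly among the maximisers. The law of $\bG_1$ is invariant under conjugation by diagonal sign matrices, so $s^*$ is uniform on $\{-1,1\}^m$ and $|\sum_is_i^*|=O_P(\sqrt m)$. As $m$ is even, changing $|\sum_is_i^*|/2$ signs yields some $s\in\cB$ with $\Vert s-s^*\Vert=O_P(m^{1/4})$. Then
\[
|s^T\bG_1s-(s^*)^T\bG_1s^*|\le\Vert\bG_1\Vert\cdot\Vert s-s^*\Vert\cdot2\sqrt m=O_P(m^{5/4}).
\]
Now expand
\[
r_s^T\bG r_s=m^{-1}s^T\bG_1s+2m^{-1/2}h^T\bG s+h^T\bG h.
\]
Replacing $s$ by $-s\in\cB$ if necessary, we make the middle term non-negative without changing the first. The last term is centred normal with variance at most $8$. Therefore
\[
\max_{s\in\cB}r_s^T\bG r_s\ge(2P_*-o_P(1))\sqrt m.
\]
The same argument applies to the second block with $-\bG$ in place of $\bG$. By (\ref{eq:split}) and $m/p\to1/2$,
\[
\max_{M\in\cM_0}u_{p,M}^T\bG v_M\ge\big(\sqrt2P_*/\nu-o_P(1)\big)\sqrt p,
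\]
and (c) follows from Proposition \ref{prop:goe}.
\hfill$\square$
\end{itemize}

\subsection{An explicit lower bound on $P_*$}
\label{app:explicit}

In this section we verify (\ref{eq:explicit}). We use the Parisi formula at zero temperature together with its stochastic control representation, both from \citet{auffinger2017}. The SK model corresponds to the covariance function $t^2/2$ and no external field.

\begin{lem}[\citealp{auffinger2017}]
\label{lem:parisi}
Let $(B_t)$ be a standard Brownian motion. Then
\[
P_*=\inf_\gamma\left\{\sup_U\E\left[\Big|B_1+\int_0^1\gamma(t)U_t\,dt\Big|-\frac12\int_0^1\gamma(t)U_t^2\,dt\right]-\frac12\int_0^1t\gamma(t)\,dt\right\}.
\]
The infimum is over non-negative, non-decreasing, right-continuous, integrable functions on $[0,1)$. The supremum is over progressively measurable processes with $|U_t|\le1$.
\end{lem}

Suppose that $(U_t)_{t\le1}$ is a martingale in the filtration of $B$ with $|U_t|\le1$ and $\E U_t^2=t$. Using $|x|\ge U_1x$ and $\E(U_1U_t)=t$, we see that the expectation in Lemma \ref{lem:parisi} is at least $\E(U_1B_1)+\frac12\int_0^1t\gamma(t)\,dt$ for every $\gamma$. Hence
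\begin{equation}
P_*\ge\E(U_1B_1).
\label{eq:dual}
\end{equation}

To construct such a martingale, let $(Y_r)_{r\le1}$ be a standard Brownian motion and let $\phi$ be the standard normal density. It\^o's formula gives
\[
\E\big(\mathrm{sign}(Y_1)\mid Y_r\big)=\int_0^rH_\tau\,dY_\tau,\qquad
H_r=\frac{2}{\sqrt{1-r}}\,\phi\Big(\frac{Y_r}{\sqrt{1-r}}\Big).
\]
The variable $H_r/2$ is the conditional density of $Y_1$ at zero given $Y_r$. Its mean is $\phi(0)$, and its second moment is the density at the origin of a standard bivariate normal law with correlation $r$. Thus
\[
\E H_r=\sqrt{2/\pi},\qquad \E H_r^2=\frac{2}{\pi\sqrt{1-r^2}}=q'(r),\qquad\text{where } q(r)=\frac2\pi\arcsin r.
\]
Since $q$ is an increasing bijection of $[0,1]$, we can define
\[
B_{q(r)}=\int_0^r\sqrt{q'(\tau)}\,dY_\tau,\qquad U_{q(r)}=\int_0^rH_\tau\,dY_\tau.
\]
Then $B$ is a standard Brownian motion, whose filtration is that of $Y$ after the time change. The process $U$ is a martingale with $|U_t|\le1$ and $\E U_t^2=t$. By the It\^o isometry,
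\[
\E(U_1B_1)=\int_0^1\E H_r\cdot\sqrt{q'(r)}\,dr=\frac2\pi\int_0^1(1-r^2)^{-1/4}\,dr=\frac{\Gamma(3/4)}{\sqrt\pi\,\Gamma(5/4)}.
\]
Together with (\ref{eq:dual}), this gives (\ref{eq:explicit}), since $\Gamma(3/4)=1.225416\ldots$ and $\Gamma(5/4)=0.906402\ldots$.
\hfill$\square$

\section{Proof of Theorem \ref{thm:upper}}

Fix $\varepsilon\in(0,1/2)$, and set $z=2+\varepsilon$, $t=2-\sqrt e/2+2\varepsilon$ and $\Lambda=\bG/\sqrt N$. By Proposition \ref{prop:goe}, it suffices to show that $\p(\max_\cI|u_{j,M}^T\Lambda v_M|\ge t)\to0$ uniformly in $\Sigma$, for each such $\varepsilon$.

\begin{itemize}
\item[Step 1]
Let $A_\pm=z\bI\pm\Lambda$ and define
\[
\cE=\big\{\Vert\Lambda\Vert\le2+\varepsilon/2,\ \ \det A_+\ge e^{N/2},\ \ \det A_-\ge e^{N/2}\big\}.
\]
This event depends only on the eigenvalues of $\Lambda$. The semicircle law satisfies $\int\log(2\pm\lambda)\,d\mu(\lambda)=1/2$, and hence $\int\log(z\pm\lambda)\,d\mu(\lambda)>1/2$. The convergence of the spectral distribution and of the norm of $\Lambda$ therefore gives $\p(\cE)\to1$. On $\cE$, both $A_\pm$ are positive definite with norm at most $2z$.

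\item[Step 2]
If $\theta$ is uniform on the unit sphere of $\R^d$ and $A$ is positive definite, then
\begin{equation}
\E(\theta^TA\theta)^{-d/2}=(\det A)^{-1/2}.
\label{eq:sphere}
\end{equation}
This follows by computing $\int e^{-x^TAx/2}\,dx$ in polar coordinates.

Fix orthonormal vectors $u,v$, and condition on eigenvalues for which $\cE$ holds. By orthogonal invariance, we may regard $\Lambda$ as fixed and $(u,v)$ as a uniformly distributed orthonormal pair. Then $\theta=(u+v)/\sqrt2$ and $\eta=(u-v)/\sqrt2$ also form a uniformly distributed orthonormal pair. Put $a=\theta^TA_-\theta$ and $b=\eta^TA_+\eta$.

Given $\theta$, the vector $\eta$ is uniform on the unit sphere of $\theta^\perp$. The compression of $A_+$ to $\theta^\perp$ has determinant $(\theta^TA_+^{-1}\theta)\det A_+\ge\det A_+/(2z)$. Applying (\ref{eq:sphere}) first to $\eta$ and then to $\theta$, we obtain
\begin{equation}
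\E\big(a^{-N/2}b^{-(N-1)/2}\big)\le\sqrt{2z}\,(\det A_+\det A_-)^{-1/2}\le\sqrt{2z}\,e^{-N/2}.
\label{eq:moment}
\end{equation}

\item[Step 3]
We have $a+b=2(z-u^T\Lambda v)$. If $u^T\Lambda v\ge t$, then $ab\le(z-t)^2$, and since $a\le2z$,
\[
a^{N/2}b^{(N-1)/2}\le\sqrt{2z}\,(z-t)^{N-1}.
\]
By (\ref{eq:moment}) and Markov's inequality, the conditional probability of $\{u^T\Lambda v\ge t\}$ is at most $2z(z-t)^pe^{-N/2}$. The same bound holds with $-v$ in place of $v$.

Summing over the two signs and the $p2^{p-1}$ elements of $\cI$, and recalling that $z-t=\sqrt e/2-\varepsilon$, we conclude that
\[
\p\Big(\max_{(j,M)\in\cI}|u_{j,M}^T\Lambda v_M|\ge t\Big)\le\p(\cE^c)+2zp\Big(1-\frac{2\varepsilon}{\sqrt e}\Big)^p.
\]
The right-hand side does not depend on $\Sigma$ and tends to zero.
\hfill$\square$
\end{itemize}

\end{document}
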